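\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}

\title[Isoperimetry in asymptotically conical manifolds]{Large isoperimetric regions in asymptotically conical manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a Riemannian manifold asymptotic to a cone with non-negative Ricci curvature, other than Euclidean space. O.~Chodosh, M.~Eichmair, and A.~Volkmann have shown that its isoperimetric regions of large volume exist, are unique, and are bounded by the leaves of a constant mean curvature foliation. We give a short proof of this theorem, based on a symmetrization inequality with remainder and a one-sided volume penalty. The proof does not rely on concentration-compactness, on the classification of isoperimetric regions in cones, or on a prior construction of the foliation.
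\end{abstract}

\maketitle

\section{Introduction}

G.~Huisken and S.-T.~Yau \cite{HY} found a canonical foliation by constant mean curvature (CMC) spheres in ends asymptotic to a Schwarzschild metric of positive mass. M.~Eichmair and J.~Metzger \cite{EM1,EM2} proved that its leaves are the only solutions of the isoperimetric problem for large volumes. O.~Chodosh, M.~Eichmair, and A.~Volkmann \cite{CEV} then established the same picture for asymptotically conical manifolds. The purpose of this note is to simplify the proof of their main theorem, \cite[Theorem 3]{CEV}.

Throughout, $m \geq 2$ and $n = m-1$. We fix a closed connected Riemannian $n$-manifold $(L,g_L)$, write $|L|$ for its volume, and consider the cone
\[
C = (0,\infty)\times L, \qquad g_C = dr^2 + r^2 g_L .
\]
Let $(M,g)$ be a smooth connected Riemannian $m$-manifold without boundary. Suppose that the complement of a compact set $K$ is identified with $(1,\infty)\times L$ in such a way that the sets $B_R = K \cup ((1,R)\times L)$ are relatively compact. Let $g_R$ be the metric $R^{-2}g$, written in the radial coordinate $r/R$. We call $(M,g)$ \emph{$C^{k,\alpha}$-asymptotically conical} with link $(L,g_L)$ if $g_R \to g_C$ in $C^{k,\alpha}$ on compact subsets of $C$ as $R\to\infty$, and likewise for $C^k$. This is equivalent to the decay in weighted norms required in \cite{CEV}. The standing assumption on the link is
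\begin{equation}\label{link}
\Ric_L \geq (n-1)\, g_L \qquad\text{and}\qquad |L| < \omega_n ,
\end{equation}
where $\omega_n$ is the volume of the unit sphere $\mathbb{S}^n$.

An \emph{isoperimetric region} is a bounded set that has the least perimeter among bounded sets of the same volume. Sets that differ by a null set are identified.

\begin{theorem}[Large isoperimetric regions, cf.\ {\cite[Theorem 3]{CEV}}]\label{main}
Let $\alpha\in(0,1)$ and let $(M,g)$ be $C^{1,\alpha}$-asymptotically conical with a link that satisfies \eqref{link}. There are $V_0,\delta>0$ such that the following hold for $V>V_0$, where $R$ is defined by $\cL^m_g(B_R)=V$.
\begin{enumerate}[(i)]
\item An isoperimetric region of volume $V$ exists.
\item Each such region $\Omega_V$ is the region enclosed by a smooth CMC graph
\begin{equation}\label{graph}
\{(R(1+u(x)),x) : x\in L\}.
\end{equation}
As $V\to\infty$, we have $\|u\|_{C^{2,\alpha}(L)}\to 0$, uniformly in the choice of $\Omega_V$.
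\item Suppose that $(M,g)$ is $C^2$-asymptotically conical. Then $\Omega_V$ is unique, and $\partial\Omega_V$ is the only CMC graph \eqref{graph} with $\|u\|_{C^2(L)}\leq\delta$ that encloses volume $V$. The hypersurfaces $\partial\Omega_V$ are volume preserving stable, depend continuously on $V$, and partition the complement of a compact set.
\end{enumerate}
\end{theorem}

\begin{rmk}
For $C^{2,\alpha}$ asymptotics, the leaf $\Sigma_V$ of the canonical foliation in \cite[Theorem 1]{CEV} is a CMC graph \eqref{graph} that encloses volume $V$ and whose $C^{2,\alpha}$ norm tends to zero. Thus (iii) gives $\partial\Omega_V=\Sigma_V$ for large $V$, and Theorem \ref{main} contains all of \cite[Theorem 3]{CEV}. It also lowers the requirement for uniqueness from $C^{2,\alpha}$ to $C^2$. The weaker condition on the link discussed in \cite[Appendix B]{CEV} is treated in Appendix \ref{app}. We do not revisit the other theorems of that paper.
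\end{rmk}

The proof in \cite{CEV} starts from the concentration-compactness theorem of M.~Ritor\'e and C.~Rosales \cite{RR}, which leads to an isoperimetric region together with a ball at infinity. The blow-down is identified by the work of F.~Morgan and M.~Ritor\'e \cite{MR} on the existence and classification of isoperimetric regions in cones. Allard's theorem, a hole filling argument, and a comparison of mean curvatures then leave a single graph. This graph is matched with a foliation built separately by the implicit function theorem. The later results \cite{ABFP,APS} allow more general asymptotics, but they assume $\Ric\geq 0$ on $M$ itself and do not contain Theorem \ref{main}.

We keep two ideas from \cite{CEV}: blowing down in order to apply a small excess regularity theorem, and comparing CMC graphs through the equation for their difference. The remaining steps are replaced by two observations.

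The first is that, under \eqref{link}, the link beats the isoperimetric inequality of the sphere by a fixed factor $\kappa>1$. This is a theorem of P.~B\'erard, G.~Besson, and S.~Gallot \cite{BBG}. We insert it into the symmetrization argument of A.~Ros \cite{Ros} and F.~Morgan \cite{Morgan}, which is quoted in \cite[Appendix B]{CEV} to identify exact minimizers in the cone. Keeping the surplus $\kappa^2-1$ shows in a few lines that all \emph{almost} minimizers are close to the centered ball. In particular, they cannot lose volume to infinity.

The second is that one should drop the volume constraint and penalize only a \emph{shortage} of volume. Minimizers in a large ball then exist by compactness and satisfy the almost minimality hypothesis of the regularity theorem by definition. Filling a hole never increases the penalty, so no estimate in the compact part of $M$ is needed. Volume penalization is a familiar device, see \cite{AAC,EF}. Its combination with regularity theory is in the spirit of the selection principle of M.~Cicalese and G.~P.~Leonardi \cite{CL}.

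Besides basic facts on sets of finite perimeter \cite{Maggi}, the Euclidean isoperimetric inequality, and standard elliptic theory \cite{GT}, we quote only the classical results in Lemmas \ref{lem:link} and \ref{lem:reg}.

\section{Preliminary lemmas}

For $\beta\in(0,1)$, let $\omega_n I(\beta)$ be the boundary area of a cap of volume $\omega_n\beta$ in $\mathbb{S}^n$. We put $I(0)=I(1)=0$.

\begin{lemma}[\cite{BBG,Cheng,Obata}]\label{lem:link}
Condition \eqref{link} has the following consequences.
\begin{enumerate}[(i)]
\item There is $\kappa>1$ such that $\cH^{n-1}(\partial W)\geq \kappa\, I(\beta)\,|L|$ for every open $W\subset L$ with smooth boundary and volume $\beta|L|$.
\item The first non-zero eigenvalue of $-\Delta_L$ is greater than $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $n=1$, then $L$ is a circle of length less than $2\pi$ and both claims are clear. Let $n\geq 2$. Since $L$ is not the unit sphere, (ii) is the Lichnerowicz--Obata theorem, and the diameter $d$ of $L$ is less than $\pi$ by the theorems of Myers and Cheng. The B\'erard--Besson--Gallot inequality (see also \cite[Section 4]{NW}) is (i) with
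\[
\kappa^n = \int_0^{\pi/2}\cos^{n-1}t\,dt \Big/ \int_0^{d/2}\cos^{n-1}t\,dt. \qedhere
\]
\end{proof}

We normalize perimeter and volume in the cone by
\[
P_C(E) = \cH^n(\partial^*E)/|L| \qquad\text{and}\qquad v_C(E) = m\,\cL^m(E)/|L| ,
\]
so that $C_s=(0,s)\times L$ has $P_C(C_s)=s^n$ and $v_C(C_s)=s^m$. The inequality in the next lemma is known \cite{MR,Morgan,Ros}. The point is that its proof also gives the convergence statement.

\begin{lemma}\label{lem:cone}
Every set $E\Subset C$ of finite perimeter satisfies $P_C(E)\geq v_C(E)^{n/m}$. If $E_k\Subset C$ satisfy $P_C(E_k)\to 1$ and $v_C(E_k)\to 1$, then $v_C(E_k\triangle C_1)\to 0$.
\end{lemma}

\begin{proof}
By approximation, it suffices to consider sets with smooth boundary on which $r$ is a Morse function. Let $\beta(r)|L|$ be the volume of $W_r=\{x\in L:(r,x)\in E\}$ in $(L,g_L)$. The function $\beta$ is continuous, compactly supported, and smooth away from the finitely many critical values. If $\tau$ is the normal velocity of $\partial W_r$ in $(L,g_L)$, then $|L|\,\beta'=\int_{\partial W_r}\tau$. Minkowski's inequality and Lemma \ref{lem:link}(i) give
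\begin{equation}\label{slice}
P_C(E) = \frac{1}{|L|}\int_0^\infty r^{n-1}\int_{\partial W_r}\sqrt{1+r^2\tau^2}\;dr
\geq \int_0^\infty r^{n-1}\sqrt{\kappa^2 I(\beta)^2+r^2\beta'^2}\;dr .
\end{equation}
Consider the subset of $\R^m$ that meets each sphere $\{|x|=r\}$ in a cap of volume fraction $\beta(r)$ centered on a fixed ray. For this set the same computation holds with equality, with $\omega_n$ in place of $|L|$ and $1$ in place of $\kappa$. The Euclidean isoperimetric inequality therefore reads
\[
\int_0^\infty r^{n-1}\sqrt{I(\beta)^2+r^2\beta'^2}\;dr \geq \Big(m\int_0^\infty r^n\beta\,dr\Big)^{n/m} = v_C(E)^{n/m}.
\]
Applying Minkowski's inequality once more in \eqref{slice}, we obtain
\begin{equation}\label{remainder}
P_C(E)^2 \geq v_C(E)^{2n/m} + (\kappa^2-1)\,T(E)^2, \qquad T(E)=\int_0^\infty r^{n-1}I(\beta)\,dr .
\end{equation}
This proves the first assertion and shows that $T(E_k)\to 0$.

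Let $\beta_k$ be the function associated with $E_k$. By \eqref{slice},
\[
r^n\beta_k(r)\leq\int_r^\infty t^n|\beta_k'(t)|\,dt\leq P_C(E_k).
\]
Fix $s>1$. For large $k$, it follows that $\beta_k\leq (1+s^{-n})/2<1$ on $[s,\infty)$. Since $I(\beta)$ is comparable to $\beta^{(n-1)/n}$ for small $\beta>0$, there is $c=c(n,s)$ with $\beta_k\leq c\,\beta_k^{1/n}I(\beta_k)$ on $[s,\infty)$. Hence
\[
v_C(E_k\setminus C_s) \leq mc\int_s^\infty (r^n\beta_k)^{1/n}\,r^{n-1}I(\beta_k)\,dr \leq mc\,P_C(E_k)^{1/n}\,T(E_k)\to 0 .
\]
Thus
\[
v_C(E_k\triangle C_1) = 2\,v_C(E_k\setminus C_1)+1-v_C(E_k)\leq 2(s^m-1)+o(1),
\]
and $s>1$ was arbitrary.
\end{proof}

Next we state the small excess regularity theorem for almost minimizers, which goes back to E.~De Giorgi and F.~Almgren. For a set $E$ of finite perimeter, $\partial E$ denotes the closure of $\partial^*E$.

\begin{lemma}[{\cite{Bombieri,DS}, see also \cite[Theorem 9.2]{Simmons}}]\label{lem:reg}
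There are $\epsilon,\sigma,\gamma\in(0,1)$ and $\Lambda>0$, depending only on $m$, with the following property. Let $h$ be a metric on the unit ball $U\subset\R^m$ with $\|h_{ij}-\delta_{ij}\|_{C^1}\leq\epsilon$. Let $E$ have finite perimeter in $U$ and Euclidean outer normal $\nu$. Suppose that $0\in\partial E$ and that
\begin{enumerate}[(i)]
\item $\cH^n_h(U\cap\partial^*E)\leq\cH^n_h(U\cap\partial^*F)+\epsilon\,\cL^m_h(E\triangle F)$ whenever $E\triangle F\Subset U$,
\item $\int_{U\cap\partial^*E}|\nu-e_m|^2\,d\cH^n\leq\epsilon$.
\end{enumerate}
Then $E$ agrees in $\{|x'|<\sigma,\ |x_m|<\sigma\}$ with a subgraph $\{x_m<f(x')\}$, where $f(0)=0$, $|Df|\leq 1$, and $\|f\|_{C^{1,\gamma}}\leq\Lambda$.
\end{lemma}

Let $h$ be a metric on $A=[1/2,2]\times L$. By the graph of a small function $u$ on $L$ we now mean $\{(1+u(x),x):x\in L\}$. Its mean curvature has the form
\begin{equation}\label{mc}
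H(h,u) = -a^{ij}\nabla_i\nabla_j u + b .
\end{equation}
Here $\nabla$ is the connection of $g_L$, and $a^{ij}$ and $b$ are smooth functions of $x$, of $\nabla u(x)$, and of the values of $h$ and its first derivatives at $(1+u(x),x)$. At $(h,u)=(g_C,0)$ we have $a^{ij}=g_L^{ij}$ and $b=n$, and the linearization in $u$ is the Jacobi operator $-\Delta_L-n$ of the slice $\{1\}\times L$.

\begin{lemma}[Nearby CMC graphs are equal or disjoint]\label{lem:order}
There is $\delta\in(0,1/2)$ with the following property. Suppose that $h-g_C$, $u_0$, and $u_1$ have $C^2$ norm at most $\delta$, and that $H(h,u_0)$ and $H(h,u_1)$ are both constant. Then $w=u_1-u_0$ and its mean value $\bar w$ satisfy $|w-\bar w|\leq|\bar w|/2$ on $L$.
\end{lemma}

\begin{proof}
The coefficients of the linearization of \eqref{mc} depend continuously on the derivatives of $h$ and $u$ of order at most two. Integrating it along the segment from $u_0$ to $u_1$, we find that
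\[
(\Delta_L+n)\,w=\text{constant}+e, \qquad |e|\leq\eta\,(|w|+|\nabla w|+|\nabla^2w|),
\]
where $\eta\to 0$ as $\delta\to 0$. Subtracting mean values gives $(\Delta_L+n)(w-\bar w)=e-\bar e$. By Lemma \ref{lem:link}(ii), the operator $\Delta_L+n:W^{2,m}(L)\to L^m(L)$ is invertible. Hence, with $c=c(L,g_L)$,
\[
\|w-\bar w\|_{W^{2,m}}\leq c\,\eta\,\big(\|w-\bar w\|_{W^{2,m}}+|\bar w|\big).
\]
For small $\delta$, we absorb the first term on the right and use $W^{2,m}(L)\subset C^0(L)$.
\end{proof}

\section{Proofs}

We work in $(M,g_R)$ and write $r$ for the rescaled radial coordinate. Let $D_s=B_{sR}$, and define $P_R$ and $v_R$ like $P_C$ and $v_C$, using the metric $g_R$. As $R\to\infty$, we have $|g_R-g_C|_{g_C}\to 0$ uniformly on $\{r\geq R^{-1/2}\}$, while the perimeter and the volume of $D_{R^{-1/2}}$ tend to zero. In particular, $P_R(D_1)\to 1$ and $v_R(D_1)\to 1$. Consider the functional
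\[
J_R(E) = P_R(E) + 2\,\big(v_R(D_1)-v_R(E)\big)_+ .
\]
For each $s\geq 4$, it has a minimizer among the subsets of $D_s$, by compactness and lower semicontinuity.

\begin{proposition}\label{prop}
Let $(M,g)$ be as in Theorem \ref{main}. Let $R_k\to\infty$ and $s_k\geq 4$, and let $E_k$ minimize $J_{R_k}$ among the subsets of $D_{s_k}$. For large $k$, the set $E_k$ has the same volume as $D_1$ and is the region enclosed by the graph of a smooth function $u_k$. This graph has constant mean curvature, and $u_k\to 0$ in $C^{2,\alpha}(L)$.
\end{proposition}

\begin{proof}
We abbreviate the subscript $R_k$ to $k$.

\emph{Step 1: Convergence.} Regard $E_k'=E_k\cap\{r>R_k^{-1/2}\}$ as a subset of $C$ and put $y_k=v_C(E_k')$. Since $J_k(E_k)\leq J_k(D_1)=1+o(1)$, the perimeters are bounded and $P_C(E_k')\leq P_k(E_k)+o(1)$. By Lemma \ref{lem:cone}, the $y_k$ are bounded, so $v_k(E_k)=y_k+o(1)$, and
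\[
y_k^{n/m}+2(1-y_k)_+\leq P_C(E_k')+2(1-y_k)_+\leq J_k(E_k)+o(1)\leq 1+o(1).
\]
The left side is at least $2-y_k$ when $y_k\leq 1$. It follows that $y_k\to 1$ and $P_C(E_k')\to 1$. Lemma \ref{lem:cone} now gives
\begin{equation}\label{L1}
v_C(E_k'\triangle C_1)\to 0 .
\end{equation}
In the cone, $\operatorname{div}\partial_r=n/r$ is integrable near the tip and bounded away from it. By the divergence theorem and \eqref{L1}, the $g_C$-outer normal $\nu$ of $E_k'$ satisfies
\begin{equation}\label{excess}
\frac{1}{2|L|}\int_{\partial^*E_k'}|\nu-\partial_r|^2 = P_C(E_k')-\frac{1}{|L|}\int_{E_k'}\frac{n}{r}\;\longrightarrow\; 1-\int_0^1 n\,r^{n-1}\,dr=0 .
\end{equation}

\emph{Step 2: The boundary in $A$ is a graph.} The minimality of $E_k$ implies that
\begin{equation}\label{almost}
P_k(E_k)\leq P_k(F)+2\,v_k(E_k\triangle F) \qquad\text{for all } F\subset D_{s_k}.
\end{equation}
Let $p\in A\cap\partial E_k$ and let $t>0$ be small. Choose $g_C$-normal coordinates at $p$ with $e_m=\partial_r$ at $p$, and dilate them so that the ball of radius $t$ becomes $U$. Then $h=t^{-2}g_k$ is within $O(t)+o(1)$ of the Euclidean metric in $C^1$, and \eqref{almost} gives hypothesis (i) of Lemma \ref{lem:reg} with $2mt$ in place of $\epsilon$. Taking for $F$ the set $E_k$ with this ball removed, we see that the area of $U\cap\partial^*E_k$ is $O(1)$. The direction of $\partial_r$ differs from $e_m$ by $O(t)$ on $U$, so \eqref{excess} bounds the integral in hypothesis (ii) by $O(t^2)+t^{-n}o(1)$. These estimates are uniform in $p$. We may therefore fix $t$ so that, for large $k$, Lemma \ref{lem:reg} applies at every $p\in A\cap\partial E_k$.

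In particular, $E_k$ and its complement each fill a definite fraction of every ball about $p$ of radius less than $\sigma t$. By \eqref{L1}, this forces $r\to 1$ uniformly on $A\cap\partial E_k$. Again by \eqref{L1}, the connected set $[1/2,3/4]\times L$ then lies in $E_k$, and $[3/2,2]\times L$ lies in its complement. Since $|Df|\leq 1$ in Lemma \ref{lem:reg}, the angle between $\nu$ and $\partial_r$ is at most $\pi/4$ on $A\cap\partial E_k$. A radial segment $[1/2,2]\times\{x\}$ can thus meet $\partial E_k$ only by leaving $E_k$ transversally, and so it meets $\partial E_k$ exactly once.

Hence $A\cap\partial E_k$ is the graph of a function $u_k$. These functions are bounded in $C^{1,\gamma}$ and tend to zero uniformly. After decreasing $\gamma$, we have $\gamma\leq\alpha$ and $u_k\to 0$ in $C^{1,\gamma}$.

\emph{Step 3: There is no other boundary.} Let $\Omega_k$ be the region enclosed by the graph of $u_k$. Put $F_k=\Omega_k\setminus E_k\subset D_{1/2}$ and $G_k=E_k\setminus\Omega_k\subset\{r>2\}$. Then
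\[
P_k(E_k)=P_k(\Omega_k)+P_k(F_k)+P_k(G_k) \qquad\text{and}\qquad v_k(\Omega_k)\geq v_k(E_k)-v_k(G_k).
\]
The penalty is non-increasing in the volume, so $J_k(E_k)\leq J_k(\Omega_k)$ yields
\[
P_k(F_k)+P_k(G_k)\leq 2\,v_k(G_k).
\]
On the other hand, $P_k(G_k)\geq\frac12 v_k(G_k)^{n/m}$ by Lemma \ref{lem:cone}, and $v_k(G_k)\to 0$ by \eqref{L1}. Thus $G_k$ is null for large $k$. Then $P_k(F_k)=0$, and $F_k$ is null because $M$ is connected. We conclude that $E_k=\Omega_k$.

\emph{Step 4: Mean curvature and volume.} The graph of $u_k$ has least area among nearby graphs that enclose the same volume. Hence $u_k$ is a weak solution of $H(g_k,u_k)=H_k$ for a constant $H_k$, and it is smooth by elliptic regularity. By \eqref{mc},
\[
a_k^{ij}\nabla_i\nabla_j u_k=b_k-H_k, \qquad\text{where } a_k^{ij}\to g_L^{ij} \text{ and } b_k\to n \text{ in } C^{0,\gamma}(L).
\]
Evaluating at a maximum and at a minimum of $u_k$ shows that $H_k\to n$. The Schauder estimate gives $u_k\to 0$ in $C^{2,\gamma}$. The coefficients then converge in $C^{0,\alpha}$, and a second application gives $u_k\to 0$ in $C^{2,\alpha}$.

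If $v_k(E_k)>v_k(D_1)$, the first variation of $J_k$ gives $H_k=0$. If $v_k(E_k)<v_k(D_1)$, it gives $H_k=2m$. Since $H_k\to n\in(0,2m)$, neither occurs for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The sequences in Proposition \ref{prop} are arbitrary. Thus, for all large $R$ and all $s\geq 4$, every minimizer of $J_R$ in $D_s$ has the volume of $D_1$ and is enclosed by a smooth CMC graph. The $C^{2,\alpha}$ norms of these graphs tend to zero as $R\to\infty$, uniformly in $s$ and in the minimizer. In particular, the minimizers lie in $D_2$, so the minimum value does not depend on $s$. They therefore minimize $J_R$ among all bounded sets.

On sets with the volume of $D_1$ we have $J_R=P_R$, so these minimizers are isoperimetric. Conversely, an isoperimetric region of this volume has the same value of $J_R$, and hence is a minimizer in any $D_s$, $s\geq 4$, that contains it. This proves (i) and (ii).

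Assume now that $g_R\to g_C$ in $C^2$, and let $\delta$ be as in Lemma \ref{lem:order}. Choose $V_0$ so that, for $V\geq V_0$, we have $\|g_R-g_C\|_{C^2(A)}\leq\delta$ and the functions in (ii) have $C^2$ norm at most $\delta/4$. Two graphs that enclose the same volume must meet. If both are CMC and have $C^2$ norm at most $\delta$, then they coincide by Lemma \ref{lem:order}. This proves both uniqueness assertions in (iii). Stability holds because $\Omega_V$ is isoperimetric.

Finally, let $V_0\leq V<V'$ correspond to radii with $R<R'\leq(1+\delta/4)R$. In $(M,g_R)$, the boundaries $\partial\Omega_V$ and $\partial\Omega_{V'}$ are the graphs of functions $u_0$ and $u_1$ with $C^2$ norm at most $\delta$. Since $V'>V$, Lemma \ref{lem:order} gives $0<\bar w/2\leq w\leq 3\bar w/2$ for $w=u_1-u_0$. Hence $w$ is everywhere comparable to $R^{-m}(V'-V)$, the volume between the graphs. In $(M,g)$, the height of $\partial\Omega_V$ over each $x\in L$ is thus a continuous, strictly increasing, unbounded function of $V$. It follows that the hypersurfaces $\partial\Omega_V$ with $V>V_0$ partition $M\setminus\overline{\Omega}_{V_0}$.
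\end{proof}

\appendix

\section{A weaker condition on the link}\label{app}

Let $\cI_L(\beta)\,|L|$ be the least perimeter of a subset of $L$ with volume $\beta|L|$. It is observed in \cite[Appendix B]{CEV} that \eqref{link} can be relaxed to
\[
\cI_L>I \ \text{ on } (0,1) \qquad\text{and}\qquad |L|<\omega_n .
\]
Our proof uses \eqref{link} only through Lemma \ref{lem:link}, so it suffices to check the two conclusions of that lemma.

The quotient $\cI_L/I$ is continuous on $(0,1)$ and tends to $(\omega_n/|L|)^{1/n}>1$ at both endpoints, see \cite[Section 2]{NW}. Its infimum $\kappa$ is therefore greater than $1$, which is (i). The rescaled link $(L,\kappa^2g_L)$ satisfies the inequality in (i) with constant $1$, and this is all that the first assertion of Lemma \ref{lem:cone} requires. By approximation, that assertion extends to bounded sets containing a neighborhood of the tip. The slices of the cone over $(L,\kappa^2g_L)$ are thus volume preserving stable. This means that $\kappa^{-2}\lambda_1(-\Delta_L)\geq n$, which gives (ii).

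\end{document}
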